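\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\gr}{\mathfrak{gr}}
\newcommand{\HN}{\operatorname{HN}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\tsp}[1]{{}^t\!#1}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{An Elementary Proof of the Stratification\\ of the Helffer--Nourrigat Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cren proved that the Helffer--Nourrigat cone of a finitely generated singular Lie filtration has a finite stratification by locally compact Hausdorff spaces, compatible with the dilations and with Pedersen stratifications of the osculating groups. His proof lifts the filtration to a universal nilpotent group and applies Pedersen's structure theorem there. We give a short proof that uses neither the lifting nor the structure theorem. The generators of the filtration provide global, possibly redundant, coordinates on the duals of the osculating algebras. In these coordinates, finitely many steps of Newton's method bring each covector to a normal form on its coadjoint orbit. The steps are continuous on each stratum, even where the dimension of the osculating group jumps.
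\end{abstract}

\section{Introduction}

Consider a family of vector fields on a manifold $M$ whose iterated brackets span every tangent space. H\"ormander~\cite{Hormander} showed that the sum of their squares is hypoelliptic. For a general polynomial in these vector fields, Helffer and Nourrigat~\cite{HN} conjectured a criterion for maximal hypoellipticity, which Androulidakis, Mohsen and Yuncken established in~\cite{AMY}. The vector fields determine a singular Lie filtration $\F$ and, at each $x\in M$, a graded nilpotent group $\gr(\F)_x$, called the osculating group. The criterion tests the operator in certain irreducible representations of these groups. These representations make up the Helffer--Nourrigat cone $\HN(\F)$.

The cone carries an action of $\R^*_+$ by dilations. The trivial representations form a copy of $M$ inside it, whose complement is written $\HN_0(\F)$. The cone is rarely Hausdorff, but Cren~\cite[Theorem~1.1]{Cren} showed that it can be cut into finitely many Hausdorff pieces. The purpose of this paper is to give a simpler proof of his theorem.

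\begin{thm}[Cren]\label{Thm:Main}
Let $\F$ be a finitely generated singular Lie filtration on $M$. One can find open sets
\[\varnothing=U_0\subset U_1\subset\cdots\subset U_d=\HN(\F)\]
whose differences $\Omega_k=U_k\setminus U_{k-1}$ have the following properties.
\begin{enumerate}
\item[$(1)$] Each $\Omega_k$ is locally compact, Hausdorff and invariant under $\R^*_+$.
\item[$(2)$] The last stratum contains $M$, so that $\HN_0(\F)=\bigsqcup_{k<d}\Omega_k\sqcup(\Omega_d\setminus M)$. The quotients $\Omega_k/\R^*_+$, $k<d$, and $(\Omega_d\setminus M)/\R^*_+$ are locally compact and Hausdorff.
\item[$(3)$] For each $x\in M$ there is a Pedersen stratification of $\gr(\F)_x$ whose non-empty intersections with $\HN(\F)_x$ are, in the same order, the non-empty sets $\Omega_{k,x}=\Omega_k\cap\HN(\F)_x$. Each of these sets is closed in its Pedersen stratum. If $x\in M_{\rm reg}$, they are exactly the Pedersen strata.
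\end{enumerate}
\end{thm}

The proof in~\cite{Cren}, the only one we know of, extends the treatment of the equiregular case in~\cite{CrenCrossed}. Following Rothschild and Stein~\cite{RS}, it builds a universal graded group that surjects onto all the osculating groups. It then defines a second cone using this group and identifies it with the first. Finally, it transfers to the cone Pedersen's structure theorem~\cite{Pedersen}, which gives a birational parametrization of the orbits in each stratum. The Hausdorff property comes from that theorem, which is quoted.

We work directly in the osculating algebras and prove the Hausdorff property from scratch. Since their dimension varies with $x$, these algebras have no global frame. The generators of $\F$ do give them a global \emph{spanning family}, and linear independence turns out never to be needed. The key point is Lemma~\ref{Lem:Key}: at the first coordinate in which $\xi$ and $\xi\circ\exp(\ad Y)$ differ, the linear approximation of the exponential is exact. It implies both that normal forms on an orbit are unique and that Newton's method reaches one in finitely many steps. A Newton step is a matrix formula whose size does not depend on $x$, so its continuity across the singular set is immediate. Beyond the facts needed to define the cone, we use only linear algebra and point-set topology.

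Several ingredients come from earlier work. The ranks that define the strata are those of Puk\'anszky and Pedersen, and we follow their presentation in~\cite[Section~3]{Cren}. For a single group with a basis, the normal form itself is Puk\'anszky's cross-section~\cite{Pukanszky}, which rests on the Chevalley--Rosenlicht description of unipotent orbits, see~\cite[Section~3.1]{CG}. Explicit maps onto such cross-sections are constructed in~\cite{ACD,Currey}, and Lie brackets depending on a parameter on a fixed vector space are the variable groups of~\cite{LL}. Repeatedly exponentiating the solution of a linearized equation is a standard device of normal form theory, see, e.g., the Lie iteration of~\cite{GvS}. The rule by which we extract a basis in Lemma~\ref{Lem:Word} is the one used in~\cite[Section~5]{Cren}. Our contribution is to run a terminating iteration on a spanning family, which handles all the fibers at once.

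Section~\ref{Sec:Cone} recalls the definition of the cone and puts coordinates on it. Section~\ref{Sec:Group} constructs the normal form in one Lie algebra, and Section~\ref{Sec:Proof} deduces Theorem~\ref{Thm:Main}. Section~\ref{Sec:Examples}, which is not needed for the proof, treats the Martinet distribution and shows that the strata are semi-algebraic when the generators are polynomial.

\subsection*{Conventions and notations}
A nilpotent Lie algebra $\g$ and its simply connected group are denoted by the same letter. The coadjoint orbit of $\xi\in\g^*$ is $\{\xi\circ\exp(\ad Y)\mid Y\in\g\}$. We write $\widehat\g$ for the space of these orbits with the quotient topology. It is homeomorphic to the unitary dual~\cite{Brown,Kirillov}, and we only ever work with orbits. Elements of $\R^n$ are row vectors. We use the following standard fact.
\begin{itemize}
\item[(Q)] If $q\colon Z\to Z'$ is a quotient map and $L\subset Z'$ is locally closed, then $q\colon q^{-1}(L)\to L$ is a quotient map.
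\end{itemize}
This is immediate when $L$ is open or closed, and the general case follows by applying these two cases in turn.

\section{The Helffer--Nourrigat cone}\label{Sec:Cone}

\subsection{Filtrations, osculating groups and the cone}

We recall the setting of~\cite[Section~1]{AMY} and~\cite[Section~2]{Cren}. A \emph{finitely generated singular Lie filtration} is a sequence of finitely generated $C^\infty(M)$-modules of vector fields
\[0=\F^0\subset\F^1\subset\cdots\subset\F^N=\F^{N+1}=\cdots=\mathfrak X(M),\qquad [\F^r,\F^s]\subset\F^{r+s}.\]
The equality $\F^N=\mathfrak X(M)$ is the H\"ormander condition, a standing assumption in~\cite{Cren}. With $I_x$ the ideal of functions vanishing at $x$, the osculating algebra is
\[\gr(\F)_x=\bigoplus_{s=1}^N\F^s/\bigl(\F^{s-1}+I_x\F^s\bigr).\]
Write $[X]_{s,x}$ for the class of $X\in\F^s$. The bracket of $[X]_{r,x}$ and $[X']_{s,x}$ is the class of $[X,X']$ in degree $r+s$. The dilation $\delta_\lambda$, $\lambda>0$, is the automorphism that multiplies degree $s$ by $\lambda^s$.

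Put $\gr(\F)^*=\bigsqcup_x\gr(\F)_x^*$. The dual of the adiabatic foliation is the set
\[\mathfrak a\F^*=(T^*M\times\R^*_+)\sqcup(\gr(\F)^*\times\{0\}).\]
It has the weakest topology that makes continuous the projection to $M\times\R_+$ and, for all $1\le s\le N$ and $X\in\F^s$, the function
\begin{equation}\label{Eq:Topology}
(x,p,t)\mapsto t^sp(X(x))\quad(t>0),\qquad (x,\xi,0)\mapsto\xi([X]_{s,x}).
\end{equation}
Let $\T^*\F\subset\gr(\F)^*$ be the part at $t=0$ of the closure of $T^*M\times\R^*_+$. It is closed, and it contains the zero section $M$ (take $p=0$). Each fiber $\T^*_x\F$ is stable under the coadjoint action and under $\xi\mapsto\xi\circ\delta_\lambda$~\cite[Proposition~1.12]{AMY}, so the next definition makes sense.

\begin{mydef}
The \emph{Helffer--Nourrigat cone} $\HN(\F)$ is the space of coadjoint orbits contained in $\T^*\F$, with the quotient topology and the induced action of $\R^*_+$. We denote the quotient map by $q\colon\T^*\F\to\HN(\F)$.
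\end{mydef}

A point $x$ belongs to $M_{\rm reg}$ if all the evaluation maps $\F^s/I_x\F^s\to T_xM$ are injective. We include a proof of the following known fact.

\begin{lem}\label{Lem:Regular}
If $x\in M_{\rm reg}$, then $\T^*_x\F=\gr(\F)_x^*$.
\end{lem}

\begin{proof}
Let $H^s=\{X(x)\mid X\in\F^s\}$. By regularity, $\gr(\F)_x=\bigoplus_s H^s/H^{s-1}$. Given $\xi\in\gr(\F)_x^*$, choose $p_s\in T_x^*M$ that vanishes on $H^{s-1}$ and induces $\xi$ on $H^s/H^{s-1}$. Set $p(t)=\sum_s t^{-s}p_s$. For $X\in\F^s$,
\[t^sp(t)(X(x))=\sum_{r\le s}t^{s-r}p_r(X(x))\xrightarrow[t\to0]{}p_s(X(x))=\xi([X]_{s,x}).\]
Hence $(x,p(t),t)\to(x,\xi,0)$.
\end{proof}

\subsection{Global coordinates}

Fix integers $N\ge w_1\ge\cdots\ge w_n\ge1$ and vector fields $X_1,\dots,X_n$ such that each $\F^s$ is generated by the $X_j$ with $w_j\le s$. For instance, list generators of $\F^N$ with weight $N$, then generators of $\F^{N-1}$ with weight $N-1$, and so on. The vectors $e_j(x)=[X_j]_{w_j,x}$ span $\gr(\F)_x$, because
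\begin{equation}\label{Eq:Expand}
X=\sum_{w_j\le s}f_jX_j\quad\Longrightarrow\quad[X]_{s,x}=\sum_{w_j=s}f_j(x)e_j(x).
\end{equation}
Applying this to $[X_i,X_j]$, we obtain smooth functions $c_{ij}^l$ on $M$ such that
\begin{equation}\label{Eq:Structure}
[e_i(x),e_j(x)]=\sum_l c_{ij}^l(x)e_l(x),
\end{equation}
with $c_{ij}^l=0$ unless $w_l=w_i+w_j$. In particular, only indices $l<j$ occur. For $\xi\in\gr(\F)^*_x$, put $\xi_j=\xi(e_j(x))$.

\begin{lem}\label{Lem:Coordinates}
The map $(x,\xi)\mapsto(x,\xi_1,\dots,\xi_n)$ is a homeomorphism from $\gr(\F)^*$ onto a closed subset of $M\times\R^n$.
\end{lem}

\begin{proof}
The map is injective and continuous. By~\eqref{Eq:Expand}, the functions defining the topology of $\gr(\F)^*$ are continuous functions of $(x,\xi_1,\dots,\xi_n)$, so it is an embedding. A point $(x,a)$ is in the image if and only if $a_1,\dots,a_n$ satisfy the linear relations that hold between the $e_j(x)$. This means that $\sum_{w_j=s}f_j(x)a_j=0$ whenever $\sum_{w_j=s}f_jX_j\in\F^{s-1}$, and each of these conditions is closed in $(x,a)$.
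\end{proof}

From now on we regard $\T^*\F$ as a closed subset of $M\times\R^n$.

\section{Pedersen strata and normal forms for a group}\label{Sec:Group}

Let $\g$ be a nilpotent Lie algebra and $e_1,\dots,e_n$ a spanning family. Put $\g_j=\Span(e_1,\dots,e_j)$ and $\g_0=0$, and assume that
\begin{equation}\label{Eq:JH}
[\g,e_j]\subset\g_{j-1},\qquad 1\le j\le n.
\end{equation}
Such a family is a Jordan--H\"older basis when it is linearly independent, which we do not require. For $\xi\in\g^*$, set
\[\xi_j=\xi(e_j),\qquad B(\xi)=\bigl(\xi([e_i,e_j])\bigr)_{1\le i,j\le n}.\]
Let $d_{j,i}(\xi)$ be the rank of the form $\xi([\cdot,\cdot])$ on $\g_i\times\g_j$. It is the rank of the block of $B(\xi)$ made of the first $i$ rows and the first $j$ columns, and also the dimension of the orbit of $\xi|_{\g_j}$ under $\g_i$. We arrange these numbers in a word
\[D(\xi)=(d_{1,n},\dots,d_{n,n};\ d_{1,n-1},\dots,d_{n-1,n-1};\ \dots;\ d_{1,1}),\]
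and we compare words lexicographically.

\begin{mydef}\label{Def:Pedersen}
When $e_1,\dots,e_n$ is a basis, the \emph{Pedersen strata} of $\widehat\g$ are the images of the non-empty level sets of $D$, listed by decreasing value of $D$.
\end{mydef}

The usual definition, see~\cite[Section~3]{Cren}, uses the jump sets $J_i=\{j\le i\mid d_{j,i}>d_{j-1,i}\}$. It orders the tuples $(J_n,\dots,J_1)$ lexicographically, where one set precedes another if it contains the least element of their symmetric difference. Since $d_{j,i}=|J_i\cap\{1,\dots,j\}|$ for $j\le i$, this gives the same strata in the same order.

\begin{lem}\label{Lem:Word}
The word $D$ has the following properties.
\begin{enumerate}
\item[$(1)$] If an automorphism $\varphi$ of $\g$ preserves every $\g_j$, then $D(\xi\circ\varphi)=D(\xi)$. In particular, $D$ is constant on coadjoint orbits.
\item[$(2)$] Let $D'$ be the word of the Jordan--H\"older basis obtained by deleting every $e_j$ that lies in $\g_{j-1}$. Then $D$ and $D'$ have the same level sets, in the same order.
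\end{enumerate}
\end{lem}

\begin{proof}
The forms $\xi([\varphi\,\cdot,\varphi\,\cdot])$ and $\xi([\cdot,\cdot])$ have the same rank on $\g_i\times\g_j$, which gives (1). For (2), the deletion only removes the repetitions from the chain $\g_0\subset\cdots\subset\g_n$. Thus $D$ is obtained from $D'$ by inserting zeros and copies of earlier entries, according to a pattern independent of $\xi$. Two such words cannot first differ at an inserted entry, so equality and order are unchanged.
\end{proof}

Write $J(\xi)=J_n(\xi)$. This is the set of $j$ such that column $j$ of $B(\xi)$ is not a linear combination of the earlier columns. It is determined by $D(\xi)$, hence constant on orbits.

\begin{lem}\label{Lem:Key}
Let $\eta=\xi\circ\exp(\ad Y)$ with $Y\in\g$, and suppose that $\eta_i=\xi_i$ for all $i<j$. Then
\[\eta_j=\xi_j+\xi([Y,e_j]).\]
If moreover $j\notin J(\xi)$, then $\eta_j=\xi_j$.
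\end{lem}

\begin{proof}
Put $v=\xi\circ\ad Y$ and $R=\sum_{s\ge0}(\ad Y)^s/(s+1)!$, so that $\eta-\xi=v\circ R$. By~\eqref{Eq:JH}, $R$ is unipotent, $R\g_{j-1}=\g_{j-1}$ and $Re_j\in e_j+\g_{j-1}$. Since $\eta-\xi$ vanishes on $\g_{j-1}$, so does $v$. Therefore $\eta_j-\xi_j=v(Re_j)=v_j$.

If $Y=\sum y_ie_i$, then $(v_1,\dots,v_n)=yB(\xi)$. When $j\notin J(\xi)$, it follows that $v_j$ is a linear combination of $v_1,\dots,v_{j-1}$, which all vanish.
\end{proof}

Call $\xi$ \emph{reduced} if $\xi_j=0$ for all $j\in J(\xi)$. We solve these equations along an orbit by Newton's method. Given $\xi$, let $J=J(\xi)$, let $\xi_J=(\xi_j)_{j\in J}$, and let $A$ be the matrix formed by the columns of $B(\xi)$ with index in $J$. These columns are independent, so $\tsp{A}A$ is invertible. Define
\begin{equation}\label{Eq:Newton}
y(\xi)=-\xi_J\,(\tsp{A}A)^{-1}\,\tsp{A},\qquad Y(\xi)=\sum_i y_i(\xi)e_i,\qquad \Phi(\xi)=\xi\circ\exp(\ad Y(\xi)),
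\end{equation}
with $y(\xi)=0$ if $J=\varnothing$. Since $y(\xi)A=-\xi_J$, we have
\begin{equation}\label{Eq:Linearized}
\xi_j+\xi([Y(\xi),e_j])=0,\qquad j\in J.
\end{equation}

\begin{prop}\label{Prop:Normal}
The coadjoint orbit of any $\xi\in\g^*$ contains exactly one reduced element, namely $\Phi^n(\xi)$.
\end{prop}

\begin{proof}
Let $J$ be the jump set of the orbit. By Lemma~\ref{Lem:Key}, two distinct points of the orbit first differ at an index in $J$, so they cannot both be reduced.

Let $1\le j\le n$, let $\zeta$ be a point of the orbit with $\zeta_i=0$ for all $i\in J$, $i<j$, and put $\eta=\Phi(\zeta)$. If $\eta$ and $\zeta$ first differed at some $i<j$, then Lemma~\ref{Lem:Key} and~\eqref{Eq:Linearized} would give $i\in J$ and $\eta_i=0=\zeta_i$, a contradiction. So they agree before $j$. If $j\in J$, Lemma~\ref{Lem:Key} and~\eqref{Eq:Linearized} now give $\eta_j=0$. Hence $\eta_i=0$ for all $i\in J$, $i\le j$. Applying this to $\zeta=\Phi^{j-1}(\xi)$ for $j=1,\dots,n$ shows that $\Phi^n(\xi)$ is reduced.
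\end{proof}

\section{Stratification of the Helffer--Nourrigat cone}\label{Sec:Proof}

By~\eqref{Eq:Structure}, the spanning family $e_1(x),\dots,e_n(x)$ of $\gr(\F)_x$ satisfies~\eqref{Eq:JH}. Section~\ref{Sec:Group} therefore defines $B$, $D$ and $\Phi$ on $\T^*\F$, fiber by fiber. The entries $\sum_l c_{ij}^l(x)\xi_l$ of $B$ are continuous in $(x,\xi)$. Let $D_1>\cdots>D_d$ be the finitely many values that $D$ takes on $\T^*\F$, and set
\[\Lambda_k=\{D=D_k\}\subset\T^*\F,\qquad \Omega_k=q(\Lambda_k),\qquad U_k=\Omega_1\cup\cdots\cup\Omega_k.\]
Let $C_k$ be the set of reduced elements of $\Lambda_k$.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
(1) By Lemma~\ref{Lem:Word}(1), each $\Lambda_k$ is a union of orbits and is stable under the dilations. The rank of a continuous matrix is lower semicontinuous. Near a given point, each entry of $D$ is therefore at least its value at that point, and so $\{D\ge D_k\}$ is open in $\T^*\F$. Hence $U_k$ is open and $\Lambda_k$ is locally closed. The jump set is constant on $\Lambda_k$, so $C_k$ is closed in $\Lambda_k$. Thus $C_k$ is locally closed in $M\times\R^n$, and it is locally compact and Hausdorff.

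We claim that $q\colon C_k\to\Omega_k$ is a homeomorphism. It is a continuous bijection by Proposition~\ref{Prop:Normal}. As the jump set is constant on $\Lambda_k$, the function $y$ of~\eqref{Eq:Newton} is continuous there. By~\eqref{Eq:Structure}, we have in coordinates
\[\Phi(x,\xi)=\bigl(x,\,\xi\exp L(x,\xi)\bigr),\qquad L(x,\xi)_{lj}=\sum_i y_i(x,\xi)\,c_{ij}^l(x).\]
So $\Phi^n\colon\Lambda_k\to C_k$ is continuous. It is constant on orbits by Proposition~\ref{Prop:Normal}. By~(Q), it descends to a continuous map $\Omega_k\to C_k$, which is the inverse of $q|_{C_k}$.

(2) On the zero section $D$ is the zero word, the least possible value, so $M\subset\Omega_d$. The dilations act by $\xi_j\mapsto\lambda^{w_j}\xi_j$. They therefore preserve $C_k$, and the homeomorphism $C_k\cong\Omega_k$ is equivariant. Put $|\xi|=\sum_j|\xi_j|^{1/w_j}$ and $S_k=\{(x,\xi)\in C_k\mid|\xi|=1\}$. The map
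\[S_k\times\R^*_+\to C_k\setminus M,\qquad(x,\xi,\lambda)\mapsto(x,\xi\circ\delta_\lambda),\]
is an equivariant homeomorphism, with inverse $(x,\xi)\mapsto(x,\xi\circ\delta_{1/|\xi|},|\xi|)$. Hence $(\Omega_k\setminus M)/\R^*_+\cong S_k$ for every $k$. As $S_k$ is closed in $C_k$, it is locally compact and Hausdorff.

(3) Fix $x$, and extract from $e_1(x),\dots,e_n(x)$ the Jordan--H\"older basis of Lemma~\ref{Lem:Word}(2). It consists of homogeneous vectors of non-increasing degree. By that lemma, its Pedersen strata are the images of the level sets of $D$ on $\gr(\F)_x^*$, in decreasing order. Their non-empty intersections with $\HN(\F)_x$ are thus the non-empty sets $\Omega_{k,x}$, in the same order.

The set $\T^*_x\F$ is a closed union of orbits both in $\gr(\F)^*_x$ and in $\T^*\F$. So $\HN(\F)_x$ is closed both in $\widehat{\gr(\F)_x}$ and in $\HN(\F)$, and by~(Q) it inherits the same topology from each. In particular, $\Omega_{k,x}$ is closed in its Pedersen stratum. If $x\in M_{\rm reg}$, then $\HN(\F)_x=\widehat{\gr(\F)_x}$ by Lemma~\ref{Lem:Regular}, and the non-empty $\Omega_{k,x}$ are the Pedersen strata themselves.
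\end{proof}

\begin{rem}
A particular choice of the $X_j$ recovers exactly the strata of~\cite{Cren}. Let $\mathfrak u$ be the universal graded Lie algebra used there, and take for the $X_j$ the vector fields attached to a graded Jordan--H\"older basis of $\mathfrak u$. The embedding of Lemma~\ref{Lem:Coordinates} is then given by the transposes of the surjective homomorphisms $\mathfrak u\to\gr(\F)_x$. It maps orbits onto orbits and preserves $B$, so our strata are the intersections of the cone with the Pedersen strata of $\mathfrak u$. By~(Q), applied to the open map $M\times\mathfrak u^*\to M\times\widehat{\mathfrak u}$, the topologies agree as well. The applications to $C^*$-algebras in~\cite{Cren} require further results from representation theory and from the calculus of~\cite{AMY}, and we do not reprove them.
\end{rem}

\section{Examples of normal forms on the cone}\label{Sec:Examples}

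For computations it helps to describe $\T^*\F$ in coordinates. Let
\[\Gamma=\bigl\{\bigl(x,\,t^{w_1}p(X_1(x)),\dots,t^{w_n}p(X_n(x)),\,t\bigr)\bigm|(x,p)\in T^*M,\ t>0\bigr\}\subset M\times\R^n\times\R.\]
Then
\begin{equation}\label{Eq:Closure}
\T^*\F=\bigl\{(x,a)\bigm|(x,a,0)\in\overline\Gamma\bigr\}.
\end{equation}
The inclusion from left to right follows from~\eqref{Eq:Topology}. Conversely, take a sequence in $\Gamma$ that tends to $(x,a,0)$, and let $X=\sum_{w_j\le s}f_jX_j$. Along the sequence, $t^sp(X)$ tends to $\sum_{w_j=s}f_j(x)a_j$. This limit is linear in $X$ and vanishes on $\F^{s-1}+I_x\F^s$. It therefore defines an element of $\gr(\F)^*_x$ with coordinates $a$, to which the sequence converges in $\mathfrak a\F^*$.

\begin{ex}[Martinet distribution]
On $M=\R^3$, take
\[X_1=\partial_3,\qquad X_2=x_2\partial_3,\qquad X_3=\partial_1+\tfrac12x_2^2\partial_3,\qquad X_4=\partial_2,\]
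with weights $3,2,1,1$. Formula~\eqref{Eq:Closure} gives $\T^*\F=\{x_2\xi_1=0\}\subset\R^3\times\R^4$. Up to antisymmetry, the only non-zero entries of $B$ are $B_{42}=\xi_1$ and $B_{43}=\xi_2$. The sets $\Lambda_k$ are $\{\xi_1\ne0\}$, $\{\xi_1=0,\,\xi_2\ne0\}$ and $\{\xi_1=\xi_2=0\}$, with jump sets $\{2,4\}$, $\{3,4\}$ and $\varnothing$. On these sets the normal form of $\xi$ is, respectively,
\[\Bigl(\xi_1,\,0,\,\xi_3-\frac{\xi_2^2}{2\xi_1},\,0\Bigr),\qquad(0,\xi_2,0,0),\qquad(0,0,\xi_3,\xi_4).\]
Hence $\Omega_1\cong\{x_2=0\}\times\R^*\times\R$, $\Omega_2\cong M\times\R^*$ and $\Omega_3\cong M\times\R^2$, in agreement with~\cite[Section~6]{Cren}. The last two strata cross the plane $x_2=0$, where the dimension of the osculating group jumps from $3$ to $4$.
\end{ex}

At the end of~\cite[Section~6]{Cren}, it is asked whether the strata can be taken semi-algebraic for analytic filtrations, for instance polynomial ones. The models $C_k$ settle the polynomial case.

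\begin{prop}
If $M=\R^m$ and the $X_j$ have polynomial coefficients, then each $C_k\cong\Omega_k$ is a semi-algebraic subset of $\R^m\times\R^n$.
\end{prop}

\begin{proof}
By the Tarski--Seidenberg theorem, polynomial images and closures of semi-algebraic sets are semi-algebraic~\cite[Section~2.2]{BCR}. So $\T^*\F$ is semi-algebraic by~\eqref{Eq:Closure}. The same holds if we add to the family the polynomial fields $[X_i,X_j]$, with weight $w_i+w_j$, whenever $w_i+w_j\le N$. The added coordinates are entries of $B$, and the remaining entries vanish. Thus $B$ has a semi-algebraic graph over $\T^*\F$. Finally, $C_k$ is defined by rank conditions on blocks of $B$ and by the vanishing of some coordinates.
\end{proof}

\end{document}
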